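\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The relative error and the range of validity of the chi-square approximation to Pearson's statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the significance levels at which Pearson's goodness-of-fit test is correctly calibrated by the chi-square distribution. The sample size, the number of cells and the cell probabilities are arbitrary, subject to every expected count being at least one. For six or more cells, we find the exact order of the relative error in the size of the test at small levels, with absolute constants, together with its leading term. For three or more cells, we find the range of levels in which this error tends to zero. The range depends on the expected counts only through their arithmetic mean, their harmonic mean and their minimum. For $n$ trials and $m$ equiprobable cells, the approximation is valid down to level $\alpha$ if and only if $\log^3(1/\alpha)=o(\min\{nm,n^2/m\})$.
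\end{abstract}

\section{Introduction}

Suppose that $n$ independent trials fall into $m$ cells with probabilities $p_1,\ldots,p_m$, giving counts $U_1,\ldots,U_m$ with expectations $\lambda_j=np_j$. Pearson's test rejects at level $\alpha$ when
\[
W=\sum_{j=1}^m\frac{(U_j-\lambda_j)^2}{\lambda_j}
\]
exceeds the upper $\alpha$-quantile $x_\alpha$ of the $\chi^2_{(m-1)}$ distribution. Textbooks allow this when the smallest expected count $\lambda_*$ is at least five. That rule was designed for conventional levels such as $5\%$ (see \cite{cochran}), and it mentions neither $m$ nor $\alpha$. The test is now also used with thousands of cells and, after correction for multiplicity, at very small levels. The quantity that matters is then the ratio $\PP(W>x_\alpha)/\alpha$.

Gaunt, Pickett and Reinert \cite{gpr} proposed to replace such rules by error bounds. Assuming $\lambda_*\ge1$, they used Stein's method to obtain a bound of order $m/\lambda_*$ for smooth test functions, and a Kolmogorov distance bound of order $\lambda_*^{-1/6}$ for fixed $m\ge3$. For fixed $m\geq6$ and fixed probabilities the Kolmogorov distance is $O(n^{-1})$; see \cite{gu,gz}. Recently \cite{nssu} obtained a bound of order $d/n$ for centred balls in dimension $d$. It assumes bounded kurtosis in every direction, which fails for multinomial trials as $m$ grows. All of these are bounds on the absolute error, and they say nothing once $\alpha$ is smaller than the bound.

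Relative errors have been studied in two separate settings. When $m$ and the probabilities are fixed, the approximation holds for $\log(1/\alpha)=o(n^{1/3})$ \cite{richter}. The closest result to ours is that of Fang, Liu and Shao \cite{fls}, which for $m\ge6$ gives relative error $O(n^{-1}\log^3(1/\alpha))$, with a constant that depends on $m$ and on the probabilities. When $m\to\infty$, Mirakhmedov \cite{mir1,mir2} gave sufficient conditions for a normal approximation to the tail, for cell probabilities tending to zero. Results on the logarithmic scale are given in \cite{kallenberg,yumiao}.

In this paper we treat all values of $n$, $m$, $p_1,\ldots,p_m$ and $\alpha$ together, under the assumption $\lambda_*\geq1$ of \cite{gpr}, and we prove that the answer is sharp. Let $L=\log(1/\alpha)$, and let $H$ be the harmonic mean of the expected counts. Define
\begin{align}
L_1&=\min\Big\{\Big(\frac1H-\frac mn\Big)^{-1},\ (mH^2)^{1/3},\ (m^2H)^{1/3}\Big\},\label{L1}\\
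L_2&=\min\Big\{(m\lambda_*^2)^{1/3}\log^{4/3}\Big(e+\frac m{\lambda_*}\Big),\ (m^2\lambda_*)^{1/3}\Big\}.\label{L2}
\end{align}
We show that there are absolute constants $c,\alpha_0>0$ such that, for $m\ge6$, $\alpha\le\alpha_0$ and $L\le c\min(L_1,L_2)$,
\begin{equation}\label{intro}
\frac{\PP(W>x_\alpha)}{\alpha}-1\;\asymp\;\Big(\frac1H-\frac mn\Big)L+\frac1H\Big(\frac{L^{3/2}}{m^{1/2}}+\frac{L^3}{m^2}\Big).
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive absolute constants. In particular, the test rejects too often throughout this range. We also show that the range cannot be extended (Theorem \ref{range}). At the scale $L_1$ the approximation fails through the combined effect of the cells. At the scale $L_2$ it fails through one large count in the rarest cell. The rule of thumb that results is that $\lambda_*$ should be large compared with $L+L^3/m^2$.

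The proofs use Fourier analysis in place of Stein's method, and they draw on several known ideas. We represent the counts as conditioned Poisson variables, as in \cite{holst,morris}. The exponential tilt by a quadratic form goes back to \cite{as}; see also \cite{fls}. Odd terms are cancelled by symmetry, as in \cite{esseen,gpr}. The failure through a single cell is an instance of the mechanism found in \cite{nagaev} for sums of independent variables. The main work lies in expanding the tilted transform of each cell with an error that can be summed over any collection of cells.

Section 2 contains notation and two facts about tail probabilities. Section 3 treats a fixed number of cells, where a direct argument is available. The main theorems are stated and proved in Section 4, and three lemmas used there are proved in Section 5.

\section{Tail estimates for the chi-square distribution}

Throughout, $m\ge3$, $d=m-1$ and $\lambda_1\ge\cdots\ge\lambda_m=\lambda_*$. We write $\delta_j=\lambda_j^{-1/2}$, $\delta_*=\lambda_*^{-1/2}$ and
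\begin{equation}\label{ABL}
\Lambda=\sum_j\frac1{\lambda_j}=\frac mH,\qquad B=\frac{m^2}n,\qquad A=\Lambda-B=\frac1n\sum_{i<j}\frac{(p_i-p_j)^2}{p_ip_j}.
\end{equation}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Let $q_d$ be the $\chi^2_{(d)}$ density and $Q_d$ its upper tail. For $x\ge d$, set
\begin{gather*}
R(x)=\frac{\PP(W>x)}{Q_d(x)},\qquad L=\log\frac1{Q_d(x)},\\
u=\max\Big\{\frac xd-1,\frac1{\sqrt d}\Big\},\qquad s=1+u,\qquad\theta=\frac u{2s},\qquad \ell=\log\Big(e+\frac1u\Big).
\end{gather*}
The two parameters that govern the approximation are
\begin{equation}\label{epseta}
\eps=Au^2+\Lambda u^3,\qquad \eta=\frac{mu^3}{\lambda_*\ell^2}.
\end{equation}
The leading term of the error will be
\[
\Theta=\frac A8u^2+\frac{d^2}{(d+2)(d+4)}\Big(\frac{5A}{24}+\frac{d(d-1)}{12n}\Big)u^3\asymp\eps .
\]
Its coefficients come from the formal expansion of Hoel \cite{hoel}.

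\begin{lemma}\label{tail}
For $d\ge2$ and $x\ge d$,
\[
\frac12\Big(1-\frac dx\Big)\le\frac{q_d(x)}{Q_d(x)}\asymp\theta,\qquad Q_d(x)\asymp\frac{s^{d/2}e^{-\theta x}}{u\sqrt d},\qquad L\asymp\frac{du^2}s .
\]
\end{lemma}

\begin{proof}
The function $-(\log q_d)'(y)=\frac12-\frac{d-2}{2y}$ is at least $\frac12(1-d/x)$ for $y\ge x$, and at most $C\theta$ on $[x,x+1/\theta]$. Stirling's formula gives $q_d(x)\asymp s^{d/2}e^{-\theta x}/(s\sqrt d)$. For $x\ge d+\sqrt d$ we have $x=ds$, and the first two assertions follow. For smaller $x$ they follow from $Q_d(x)\asymp1$. The third follows from the second, because $u-\log(1+u)\asymp u^2/s$ and $L\ge\log2$.
\end{proof}

Thus $u\asymp\sqrt{L/m}+L/m$, and $\eps$ is of the same order as the right-hand side of \eqref{intro}. Multiplying $u$ by $k\ge1$ multiplies $\eta$ by a factor between $k^3$ and $k^5$, and $\eta\asymp1$ when $L=L_2$. Consequently
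\begin{equation}\label{scales}
c\min(y,y^5)\le\eps\le C\max(y,y^5)\quad\text{for }y=L/L_1,
\end{equation}
and the same inequalities hold for $\eta$ with $y=L/L_2$.

\begin{lemma}\label{inversion}
Let $\mu$ be a finite measure on $[0,\infty)$ whose transform $M(z)=\int e^{zy}\mu(dy)$ is finite at $\theta>0$. For $T>0$,
\[
\bigg|\mu(x,\infty)-\frac1{2\pi i}\int_{\theta-iT}^{\theta+iT}M(z)e^{-zx}\frac{dz}z\bigg|\le\frac{e^{-\theta x}}T\int_{-T}^T|M(\theta+iy)|\,dy .
\]
\end{lemma}

\begin{proof}
The indicator of an interval has a continuous majorant and minorant with Fourier transforms supported in $[-T,T]$, each at $L^1$ distance $2\pi/T$ from it. These are Selberg's functions; see \cite{vaaler}. By averaging, the same is true of
\[
k(y)=e^{-\theta y}\one(y>0)=\int_0^\infty\theta e^{-\theta r}\one(0<y<r)\,dr .
\]
The Fourier transforms of its majorant and minorant differ from $1/(\theta+iy)$ by at most $2\pi/T$. Substitute them into $\mu(x,\infty)=e^{-\theta x}\int k(y-x)e^{\theta y}\mu(dy)$ and apply Fourier inversion.
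\end{proof}

We shall also use the function $h(r)=(1+r)\log(1+r)-r$, which satisfies $h(r)\ge\frac12|r|\log(1+|r|)$ for $r\ge-1$. If $U$ is binomial or Poisson with mean $\lambda$, then Bennett's inequality gives
\begin{equation}\label{bennett}
\PP(|U/\lambda-1|\geq r)\le2e^{-\lambda h(r)},\qquad r>0.
\end{equation}

\section{A fixed number of cells}

In this section only, constants may depend on $m$. They do not depend on the cell probabilities. Note that here $\eps\asymp x^3/\lambda_*$.

\begin{theorem}\label{fixed}
Let $m\ge3$ and $x\ge d$, and suppose that $\eps\le c$. Then
\[
R(x)=1+\Theta+O\big(\eps^{3/2}+\eps/x\big)+O\big(\one(m\le5)\sqrt\eps/x\big).
\]
\end{theorem}

\begin{proof}
The vector with coordinates $\delta_j(U_j-\lambda_j)$ has squared norm $W$. It lies in the hyperplane $\sum_j\sqrt{p_j}\,y_j=0$, in a translate of the lattice $\Gamma$ with basis $\delta_je_j-\delta_1e_1$, $2\le j\le m$. The covolume of $\Gamma$ is $V=\sqrt n\prod_j\delta_j$. Let $\varphi_d$ be the standard normal density on the hyperplane. By Stirling's formula, a point $y$ of the translate with $1\le|y|\le\lambda_*^{1/6}$ has probability
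\[
V\varphi_d(y)\big\{1+\Psi+\tfrac12\Psi^2+O(\delta_*^2|y|^4+\delta_*^3|y|^9)\big\},\qquad \Psi=\frac16\sum_j\delta_j(y_j^3-3y_j).
\]
By \eqref{bennett}, the points with $|y|>\lambda_*^{1/6}$ have total probability $O(\exp(-c\lambda_*^{1/3}))$. This is $O(Q_d(x)/\lambda_*)$ when $\eps$ is small enough. The same bound holds for the sum of the displayed expression over those points.

A fundamental cell of $\Gamma$ has diameter $O(\delta_*)$, and $\delta_*\sqrt x\le1$. Hence, for a polynomial $\Pi$ of degree $k$ with bounded coefficients, comparison of the sum with the integral gives
\begin{equation}\label{riemann}
V\sum_{|y|^2>x}\varphi_d(y)\Pi(y)=\int_{|y|^2>x}\varphi_d\Pi+O\big(\delta_*x^{(k+1)/2}Q_d(x)\big).
\end{equation}
The integral of $\varphi_d\Psi$ vanishes by symmetry. If $Z$ has density $\varphi_d$, then its covariances are $\sigma_{jk}=\one(j=k)-\sqrt{p_jp_k}$, and
\[
\E\Big(\sum_j\delta_jZ_j^3\Big)^2=\sum_{j,k}\delta_j\delta_k(9\sigma_{jj}\sigma_{kk}\sigma_{jk}+6\sigma_{jk}^3)=15A+\frac{6d(d-1)}n .
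\]
The part of $\frac12\Psi^2$ of degree six therefore integrates to $\frac1{72}\{15A+6d(d-1)/n\}Q_{d+6}(x)$. Also
\[
\frac{Q_{d+6}(x)}{Q_d(x)}=\frac{x^3(1+O(1/x))}{d(d+2)(d+4)} .
\]
So all terms other than the constant $1$ contribute $Q_d(x)\{\Theta+O(\eps^{3/2}+\eps/x)\}$. For $m\le5$, we apply \eqref{riemann} with $\Pi=1$ to finish the proof.

For $m\ge6$ we use G\"otze's theorem \cite{gotze}, whose bound is explicit in the extreme eigenvalues of the quadratic form. Let $d\ge5$, and let $\Gamma'$ be a lattice of covolume $V'$ having a Gram matrix with eigenvalues in $[\delta^2,k\delta^2]$. The theorem gives, uniformly in $a$ and in $r\ge\delta$,
\[
V'\,\#\{y\in a+\Gamma':|y|\le r\}=\mathrm{vol}\{|y|\le r\}+O_{d,k}(\delta^2r^{d-2}).
\]
Take $\Gamma'\subset\Gamma$ to be spanned by the vectors $\lceil\delta_*/\delta_j\rceil(\delta_je_j-\delta_1e_1)$. Their Gram matrix has eigenvalues in $[\delta_*^2,4m\delta_*^2]$. Averaging over the cosets of $\Gamma'$ gives the same estimate for $\Gamma$, with $\delta=\delta_*$. Partial summation in $r$ now yields $V\sum_{|y|^2>x}\varphi_d(y)=Q_d(x)\{1+O(\delta_*^2)\}$, and $\delta_*^2=O(\eps/x)$.
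\end{proof}

\section{Application to Pearson's test}

From now on the constants are again absolute, and any of $n$, $m$, $p_1,\ldots,p_m$, $x$ and $\alpha$ may vary along a sequence.

\begin{theorem}\label{main}
There are absolute constants $c$ and $C$ with the following properties. Suppose that $m\ge6$, $\lambda_*\ge1$ and $x\ge m-1$, and that the quantities in \eqref{epseta} satisfy $\eps\le c$ and $\eta\le c$. Then
\begin{equation}\label{upper}
\bigg|\frac{\PP(W>x)}{Q_{m-1}(x)}-1\bigg|\le C\eps .
\end{equation}
Along any sequence satisfying these conditions with $\eps\to0$ and $Q_{m-1}(x)\to0$,
\begin{equation}\label{leading}
\frac{\PP(W>x)}{Q_{m-1}(x)}-1=(1+o(1))\,\Theta .
\end{equation}
\end{theorem}

The next theorem identifies the range of validity. Let
\[
\Delta(\alpha)=\sup\{|R(x)-1|:\ m-1\le x\le x_\alpha\}
\]
be the worst relative error at levels down to $\alpha$.

\begin{theorem}\label{range}
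There are absolute constants $c$ and $C$ with the following properties. Consider any sequence with $m\ge3$, $\lambda_*\ge1$ and $\alpha\to0$. Let $L=\log(1/\alpha)$, and let $L_1$ and $L_2$ be given by \eqref{L1} and \eqref{L2}.
\begin{enumerate}
\item[(a)] If $L=o(L_1)$ and $L\le cL_2$, then $\Delta(\alpha)\to0$.
\item[(b)] If $\Delta(\alpha)\to0$, then $L=o(L_1)$ and eventually $L\le CL_2$.
\end{enumerate}
\end{theorem}

Since $\Theta\asymp\eps$, Theorem \ref{main} and \eqref{scales} give the two-sided bound \eqref{intro}. We record two further consequences. The first holds because $L_1\le L_2$ when the cells are equiprobable. The second holds because $\eps+\eta\le C(L+L^3/m^2)/\lambda_*$.

\begin{corollary}
Let $p_j=1/m$ for all $j$, with $3\le m\le n$, and let $\alpha\to0$. Then $\Delta(\alpha)\to0$ if and only if $\log^3(1/\alpha)=o(\min\{nm,n^2/m\})$.
\end{corollary}

\begin{corollary}\label{rule}
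Let $m\ge6$, $x_\alpha\ge m-1$ and $L=\log(1/\alpha)$. If $\lambda_*\ge C(L+L^3/m^2)$, then
\[
\bigg|\frac{\PP(W>x_\alpha)}\alpha-1\bigg|\le\frac C{\lambda_*}\Big(L+\frac{L^3}{m^2}\Big).
\]
\end{corollary}

\begin{remark}
For $\alpha\le\alpha_0$, the order in Corollary \ref{rule} is attained when half of the cells have twice the probability of the others. Equiprobable cells do better, since the first term of \eqref{intro} vanishes. At a fixed small level their relative error is of order $\sqrt m/n$.
\end{remark}

\begin{remark}
The scale $L_2$ can be much smaller than $L_1$. If one cell has expected count $1$ and the others have expected count $m^2$, then $L_1\asymp m$ while $L_2\asymp m^{1/3}\log^{4/3}m$. The failure is then abrupt: $R(x)\to1$ for $L\le cL_2$, but $R(x)\to\infty$ at a level with $L\asymp L_2$ (Lemma \ref{jump}).
\end{remark}

\begin{remark}
We do not give numerical values for the constants, and the threshold $L_2$ is located only up to a constant factor. For $3\le m\le5$ we obtain the range but not the exact order of the error at every level, which involves open lattice point problems in dimensions two to four.
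\end{remark}

Theorem \ref{fixed} deals with bounded $m$, so the main task is to handle large $m$. The transform $\E e^{\theta W}$ can be dominated by very large counts, which we remove as follows. Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac1{16},\frac1{16}]$ and vanishes outside $[-\frac18,\frac18]$. Fix also a small absolute constant $u_0$. A count $k$ in a cell with mean $\lambda$ receives the weight
\[
\chi(k)=\begin{cases}\chi_0(sr),&u\ge u_0,\\ \one(|r|\le\ell/(8u)),&u<u_0,\end{cases}\qquad\text{where } r=\frac k\lambda-1 .
\]
Let $\chi_j$ be the weight for cell $j$, and put
\begin{gather*}
R_\chi(x)=\frac{\E[\one(W>x)\prod_j\chi_j(U_j)]}{Q_d(x)}\le R(x),\qquad \kappa=\frac s{u\sqrt m},\\
J(w)=\frac A8w^2+\Big(\frac{5A}{24}+\frac B{12}\Big)w^3 .
\end{gather*}
Note that $m^{-1/2}\le\kappa\le2$, and that $\kappa\le C(m^{-1/2}+L^{-1/2})$ by Lemma \ref{tail}.

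\begin{proposition}\label{large}
There are absolute constants $m_0$ and $c_0$ such that, if $m\ge m_0$, $\lambda_*\ge\frac12$, $x\ge d$ and $\eps\le c_0$, then
\[
R_\chi(x)=1+J(u)+O\big(\eps(\eps^{1/3}+\kappa)\big).
\]
If also $\eta\le c_0$, then the same holds for $R(x)$.
\end{proposition}

The proof rests on an expansion for one cell. Let $N$ be Poisson with mean $\lambda$, and set
\[
\delta=\lambda^{-1/2},\qquad S=\delta(N-\lambda),\qquad D=\sqrt{s\lambda},\qquad\beta=s^{3/2}\delta .
\]
For real $t$, $\rho$ and $v$, write
\[
z=\theta+\frac{it}s,\quad\zeta=\frac{\rho+iv}{\sqrt s},\quad\sigma=\frac1{1-2z}=\frac s{1-2it},\quad w=\sigma-1=2z\sigma,\quad\mu=\sigma\zeta .
\]
With $X=z(S^2-\delta S)+\zeta S$, we compare
\[
f=s^{-1/2}\,\E[e^X\chi(N)]\qquad\text{with}\qquad g=s^{-1/2}\sigma^{1/2}e^{\sigma\zeta^2/2}.
\]
Let $f^0$ and $g^0$ be their values at $t=v=0$. Let $\pi$ be the probability mass function proportional to $\PP(N=k)e^{\re X}\chi(k)$. Define
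\begin{align*}
\Pi_1&=zw\mu+\tfrac16\mu^3,\\
\Pi_2&=\tfrac5{24}w^3-\tfrac14zw^2+\big(\tfrac12z^2-\tfrac12zw+\tfrac58w^2\big)\mu^2+\big(\tfrac1{24}-\tfrac16z+\tfrac5{24}w\big)\mu^4+\tfrac1{72}\mu^6 .
\end{align*}
Finally, let $K$ be a large absolute constant, and for a small $c_1=c_1(K)>0$ put
\[
\cB(t,v)=(1+c_1t^2)^{-1/16}\Big(1+\frac{c_1v^2}{1+t^2}\Big)^{-K}.
\]

\begin{lemma}\label{cell}
Suppose that $\lambda\ge\frac12$, $|\rho|\le1$, $|t|\le\frac18\sqrt D$ and $|v|\le4D$. If $u\ge u_0$, suppose also that $\beta$ is less than a small absolute constant. Let $\omega=|z|+|\rho+iv|$. Then:
\begin{enumerate}
\item[(a)] $|f-g(1+\delta\Pi_1+\delta^2\Pi_2)|\le C\beta^3\omega^4(1+|t|)^3\cB(t,v)$.
\item[(b)] $|f|\le f^0\cB(t,v)$ and $|g|\le g^0\cB(t,v)$. The bound for $g$ holds for all $t$ and $v$.
\item[(c)] $\pi(k)\ge c/D$ for $0\le k-\lambda\le20D$. Moreover $\sum_k|\pi(k+1)-\pi(k)|\le C/D$ and $\sum_k\pi(k)|k-\lambda|\le CD$.
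\end{enumerate}
\end{lemma}

This lemma is proved in Section 5. The factor $\omega^4$ in part (a) is what allows us to sum over many cells with bounded expected counts.

\medskip
\noindent\emph{Proof of Proposition \ref{large}.} We first expand the tilted transform at low frequencies, then integrate out the conditioning, and finally invert. Put $\eps_0=\Lambda u^3$. For later use, in Parts I and II and in Lemma \ref{far} we assume only that $m\ge m_0$, $\lambda_*\ge\frac12$, $\eps_0\le c_0$ and $Au^2\le2$.

\medskip
\noindent{\bf Proof Part I: Poisson representation and expansion}

\medskip
Let $N_1,\ldots,N_m$ be independent Poisson variables with means $\lambda_j$. Given that their sum is $n$, they are distributed as the $U_j$. A subscript $j$ will indicate a quantity of Lemma \ref{cell} for cell $j$. Put $a_j=1/\lambda_j-m/n$ and $\gamma_j=a_j\sqrt{\lambda_j}$. Then
\begin{equation}\label{aj}
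\sum_ja_j\lambda_j=0,\quad\sum_ja_j=\sum_j\gamma_j^2=A,\quad\sum_j|a_j|\le2\Lambda,\quad|a_j|\le\frac1{\lambda_*}.
\end{equation}
On the event $\sum_jN_j=n$ we have $\sum_j(\gamma_j-\delta_j)S_j=0$. We may therefore add $z$ times this sum to the exponent $z\sum_jS_j^2$. Writing the indicator of the event as a Fourier integral, and using $\PP(\sum_jN_j=n)=(2\pi n)^{-1/2}(1+O(1/n))$, we obtain
\begin{equation}\label{poisson}
\phi(t):=s^{-d/2}\,\E\Big[e^{zW}\prod_j\chi_j(U_j)\Big]=\frac{1+O(1/n)}{\sqrt{2\pi}}\int_{|\tau|\le\pi\sqrt{sn}}\prod_jf_j\,d\tau,
\end{equation}
where $f_j$ is evaluated at $\zeta_j=z\gamma_j+i\tau\sqrt{p_j/s}$. Thus $\rho_j=\theta\sqrt s\,\gamma_j$ and $v_j=t\gamma_j/\sqrt s+\tau\sqrt{p_j}$. By \eqref{aj},
\begin{gather}
\sum_j\rho_j^2=\frac{Au^2}{4s}\le\frac12,\qquad\sum_jv_j^2\ge\tau^2,\notag\\
\prod_jg_j=(1-2it)^{-m/2}e^{\sigma z^2A/2}\exp\Big(-\frac{\tau^2}{2(1-2it)}\Big).\label{gprod}
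\end{gather}

The inequalities $u^3/\lambda_*\le\eps_0$ and $m^2u^3/n\le\eps_0$ give
\begin{equation}\label{small}
\beta_m\le C,\qquad\theta\beta_m+\frac u{\lambda_*}+\frac{us}{\lambda_*^2}\le C\eps_0^{1/3},\qquad\frac{s^3}n+\frac{u^2sm}n\le C\eps_0\kappa^2 .
\end{equation}
If $u\geq u_0$, then also $\beta_m^2\le C\eps_0$. Let $|t|\le T_1:=\frac18\sqrt{D_m}$. Then $|v_j|/D_j\le\pi+|t|/D_m^2\le4$, so Lemma \ref{cell} applies to every cell.

We write $\cP$ for any factor bounded by $C(1+\sqrt m|t|+|\tau|)^k$, where $k$ is absolute and does not depend on $K$. Put $\nu=i\sigma\tau/\sqrt s$, so that $\mu_j=\frac12w\gamma_j+\nu\sqrt{p_j}$. Since $u\ge m^{-1/2}$,
\[
|z|\le\theta\cP,\qquad|w|\le u\cP,\qquad|\nu|\le\sqrt s\,\cP,\qquad\omega_j\le(\theta+\theta\sqrt s|\gamma_j|+\sqrt{p_j})\cP .
\]
From \eqref{aj},
\[
\sum_j\delta_j^2\gamma_j^2\le\frac A{\lambda_*},\quad\sum_j\delta_j|\gamma_j|^3\le\frac A{\lambda_*},\quad\sum_j\delta_j^2\gamma_j^4\le\frac A{\lambda_*^2},\quad\sum_j\delta_j^2\gamma_j^6\le\frac{A^2}{\lambda_*^2}.
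\]
Let $\cE=\eps\eps_0^{1/3}+\eps_0\kappa$. These bounds and \eqref{small} yield
\begin{gather}
\sum_j\beta_j^3\omega_j^4\le\cP\Big(\eps_0\theta\beta_m+\eps_0\beta_m\frac{us}{\lambda_*^2}+\frac{s^3}n\Big)\le\cP\cE,\label{s1}\\
\begin{split}
\sum_j\delta_j^2&\big(u^2|\mu_j|^2+s|\mu_j|^4+|\mu_j|^6\big)\\
&\le\cP\Big(\frac{u^4A}{\lambda_*}+\frac{su^4A}{\lambda_*^2}+\frac{u^6A^2}{\lambda_*^2}+\frac{u^2sm}n+\frac{s^3}n\Big)\le\cP\cE,
\end{split}\label{s2}\\
\sum_j\delta_j|\Pi_{1,j}|\le\cP\Big(\theta u^2\Lambda+\theta u\sqrt{sB}+\frac{u^3A}{\lambda_*}+\frac{s^{3/2}}{\sqrt n}\Big)\le\cP\sqrt{\eps_0}.\label{s3}
\end{gather}
In particular, \eqref{s2} gives $\sum_j\delta_j^2|\Pi_{2,j}|\le\cP\eps_0$ and $\sum_j\delta_j^2|\Pi_{1,j}|^2\le\cP\cE$.

By Lemma \ref{cell}(a), $|f_j-g_j|\le e_j\cB(t,v_j)$ for some $e_j$ with $\sum_je_j\le\cP\sqrt{\eps_0}$. Taking $t=\tau=0$ and using $g_j^0=e^{\rho_j^2/2}$, we find that $\prod_j\max(f_j^0,g_j^0)\le C$. Moreover
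\[
\prod_j\cB(t,v_j)\le\cB_*:=(1+c_1t^2)^{-m/16}\Big(1+\frac{c_1\tau^2}{1+t^2}\Big)^{-K}.
\]
Expand $\prod_jf_j$ to second order in the differences $f_j-g_j$. After telescoping three times, the remainder is a sum of products with three such differences, in which every other factor is an $f_i$ or a $g_i$. By Lemma \ref{cell}(b), it is at most $C(\sum_je_j)^3\cB_*$. With $\Sigma=\sum_j\delta_j\Pi_{1,j}$, the estimates \eqref{s1}--\eqref{s3} therefore give
\begin{equation}\label{product}
\prod_jf_j=\Big\{1+\Sigma+\tfrac12\Sigma^2+\Lambda\big(\tfrac5{24}w^3-\tfrac14zw^2\big)\Big\}\prod_jg_j+O(\cP\cE\cB_*).
\end{equation}

\noindent{\bf Proof Part II: Cancellation of the odd terms}

\medskip
Using \eqref{aj} and $\sum_j\delta_j\sqrt{p_j}=\sqrt B$, we compute
\[
\Sigma=\frac{zw^2A}2+zw\nu\sqrt B+\frac{\nu^3}{6\sqrt n}+\frac{\nu w^2A}{8\sqrt n}+\frac{w^3}{48}\sum_ja_j^3\lambda_j .
\]
By \eqref{small} and $Au^2\le\eps$, the last two terms are $O(\cP\cE)$. The first is $O(\cP\eps_0)$, the second is $O(\cP\sqrt{\eps_0})$ and the third is $O(\cP\kappa\sqrt{\eps_0})$. Hence $\Sigma^2=z^2w^2\nu^2B+O(\cP\cE)$.

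We now integrate \eqref{product} over $\tau$. Choose $K$, and then $m_0$, so large that
\[
\int_{\mathbb R}\cP\cB_*\,d\tau\le C\cG(t),\qquad\text{where }\cG(t)=(1+c_1t^2)^{-m/32}.
\]
Extending the integral of the main term to $\mathbb R$ costs $O(\cG(t)/n)$, and $1/n\le C\cE$. By \eqref{gprod}, the terms in $\nu$ and $\nu^3$ integrate to zero, while $\nu^2$ may be replaced by $-\sigma$. Thus, for $|t|\le T_1$,
\begin{equation}\label{transform}
\phi(t)=\phi_0(t)\,e^{\sigma z^2A/2}(1+J_0)+O(\cE\,\cG(t)),
\end{equation}
where $\phi_0(t)=(1-2it)^{-d/2}$ and
\[
J_0=\tfrac12zw^2A+\Lambda\big(\tfrac5{24}w^3-\tfrac14zw^2\big)-\tfrac12\sigma z^2w^2B=O(\cP\eps_0).
\]
The identities $2z\sigma=w$ and $\sigma=1+w$ give $\frac12\sigma z^2A+J_0=J(w)$. They also give $\sigma z^2=w/4-z/2$, so that $\re(\sigma z^2A)\le s\theta^2A\le\frac12$. Further, $|\sigma z^2A|\le\cP\eps$ and $|w-u|\le2s|t|\le\cP u\kappa$. Expanding the exponential in \eqref{transform}, we arrive at
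\begin{equation}\label{central}
\phi(t)=(1+J(u))\phi_0(t)+O\big(\eps(\eps^{1/3}+\kappa)\cG(t)\big),\qquad|t|\le T_1 .
\end{equation}

\noindent{\bf Proof Part III: Inversion}

\medskip
Higher frequencies are controlled by the following lemma, which is proved in Section 5. Let $T_2=sH/4$, and note that $c\le T_1\le T_2$.

\begin{lemma}\label{far}
We have
\[
\int_{T_1\le|t|\le T_2}|\phi(t)|\,dt\le Ce^{-cm},\qquad\int_{T_1\le|t|\le T_2}|\phi(t)|\min\Big(1,\frac u{|t|}\Big)dt\le\frac{Ce^{-cm}}{\lambda_*}.
\]
\end{lemma}

The same bounds hold for $\phi_0$, because $T_1^{-4}\le C/\lambda_*$. Apply Lemma \ref{inversion} with $T=T_2/s$, both to the weighted law of $W$ and to the $\chi^2_{(d)}$ law. Dividing by $Q_d(x)$ and using Lemma \ref{tail}, we obtain
\begin{align*}
|R_\chi(x)-1-J(u)|&\le C\sqrt m\int_{|t|\le T_2}|\phi-(1+J(u))\phi_0|\min\Big(1,\frac u{|t|}\Big)dt\\
&\quad+\frac{Cu\sqrt m}{T_2}\int_{|t|\le T_2}(|\phi|+|\phi_0|)\,dt .
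\end{align*}
We have $\int\cG\le C/\sqrt m$. So in the first term, the range $|t|\le T_1$ contributes $O(\eps(\eps^{1/3}+\kappa))$ by \eqref{central}. The remaining range contributes $O(\sqrt m\,e^{-cm}/\lambda_*)$, which is $O(\eps\kappa)$ because $1/\lambda_*\le\eps_0m^{3/2}$. The second term is at most $Cu/(sH)\le C\eps_0\kappa^2$. This proves the assertion about $R_\chi$.

To remove the weights, note that \eqref{bennett} gives $\PP(\chi_j(U_j)<1)\le2\exp(-c\lambda_j\ell^2/(us))$ for both choices of weight. By Lemma \ref{tail}, $\lambda_*\ell^2/(us)\ge cL/\eta$. If $\eta$ is small enough, half of the exponent therefore absorbs the factor $1/Q_d(x)$. By \eqref{small},
\begin{equation}\label{trunc}
R(x)-R_\chi(x)\le C\sum_j\Big(\frac{us}{\lambda_j}\Big)^4\le C\eps_0\frac{us}{\lambda_*^2}\beta_m^2\le C\eps_0^{4/3}.
\end{equation}
This completes the proof. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{main}.} The bound \eqref{upper} follows from Proposition \ref{large} for $m\ge m_0$, and from Theorem \ref{fixed} for $6\le m<m_0$. For \eqref{leading}, we may pass to a subsequence on which $m$ is constant or $m\to\infty$. In the first case $x\to\infty$, and Theorem \ref{fixed} applies. In the second case $\kappa\to0$ and $J(u)=(1+O(1/m))\Theta$, and Proposition \ref{large} applies. \hfill$\square$

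\medskip
For Theorem \ref{range} we need to know that one cell can spoil the approximation. This is also proved in Section 5.

\begin{lemma}\label{jump}
There is an absolute constant $\eta_0$ such that $R(x)\to\infty$ along any sequence with $m\to\infty$, $\lambda_*\ge1$, $\eps\to0$ and $\eta=\eta_0$.
\end{lemma}

\noindent\emph{Proof of Theorem \ref{range}.} The quantities $\eps$ and $\eta$ are nondecreasing in $x$. Part (a) therefore follows from \eqref{scales} together with \eqref{upper}, or with Theorem \ref{fixed} when $m\le5$. For part (b), suppose that $\Delta(\alpha)\to0$. We pass to subsequences freely. Since $\alpha\to0$, any $x\geq d$ for which $Q_d(x)$ stays bounded below is eventually in the range defining $\Delta(\alpha)$.

Suppose first that $m$ is constant. Then $L_1$ and $L_2$ are both of order $\lambda_*^{1/3}$, and it suffices to show that $L=o(\lambda_*^{1/3})$. If $n$ is bounded, then so is $W$, and $R(x)=0$ for a large fixed $x$. If $n\to\infty$ and $\lambda_*$ converges, then $U_m$ has a Poisson limit. As $W\ge(U_m-\lambda_*)^2/\lambda_*$, we get $\liminf R(x)>2$ for a large fixed $x$. Both cases contradict $\Delta(\alpha)\to0$, so $\lambda_*\to\infty$. If $L/\lambda_*^{1/3}$ is bounded below, take $x=b\lambda_*^{1/3}$ with $b>0$ small and fixed. Theorem \ref{fixed} shows that $R(x)-1$ is bounded below by a positive constant, which is again a contradiction.

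Now suppose that $m\to\infty$. We first show that $A/m\to0$. Assume that $A/m\to a\in[0,1]$, and take $x=d+\sqrt d$. Then $Au^2\le2$, while $\eps_0$, $\eta$ and $\cE$ tend to zero. By Lemmas \ref{inversion} and \ref{far}, \eqref{transform} and \eqref{trunc},
\[
\PP(W>x)=\frac1{2\pi i}\int_{\theta-iT_1/s}^{\theta+iT_1/s}\sigma^{d/2}e^{\sigma z^2A/2-zx}\frac{dz}z+o(1).
\]
Substitute $z=y/\sqrt d$. By dominated convergence, the right-hand side tends to
\[
\frac1{2\pi i}\int_{\re y=1/2}e^{(2+a)y^2/2-y}\frac{dy}y=1-\Phi\Big(\frac1{\sqrt{2+a}}\Big),
\]
where $\Phi$ is the standard normal distribution function. Since $Q_d(x)\to1-\Phi(1/\sqrt2)$, we must have $a=0$. It follows that $L_1\to\infty$. Also $L_2\ge m^{1/3}\to\infty$.

Next let $L'=\min(L,cL_2)$, with $c$ so small that $\eta\le c_0$ whenever $\log(1/Q_d(x))\le L'$. If $L'/L_1$ is bounded below, choose $x$ with $\log(1/Q_d(x))=bL_1$, for a small fixed $b>0$. By \eqref{scales}, $\eps$ is then small but bounded below, and $\kappa\to0$. Proposition \ref{large} shows that $R(x)-1$ is bounded below by a positive constant, a contradiction. Hence $L'=o(L_1)$.

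Finally, choose $x$ with $\eta=\eta_0$. By \eqref{scales}, $\log(1/Q_d(x))\le CL_2$ for an absolute constant $C$. If $L>CL_2$ along a subsequence, then $x\le x_\alpha$ and $L_2=o(L_1)$, so that $\eps\to0$ at $x$. Lemma \ref{jump} gives $R(x)\to\infty$, a contradiction. Therefore eventually $L\le CL_2$, and so $L\le CL'=o(L_1)$. \hfill$\square$

\section{Further proofs}

\noindent\emph{Proof of Lemma \ref{cell}.} Put
\[
\cB_1=(1+t^2)^{-1/8}\Big(1+\frac{v^2}{1+t^2}\Big)^{-2K}.
\]
This is the square of $\cB$ with $c_1=1$, so $\cB_1\le\cB$ for $c_1\le1$.

\emph{Step 1: the smooth weight.} In this step we use the weight $\chi_0(sr)$, and we allow any $s\ge\frac12$ and $\beta\le4$, with $\theta=\frac12(1-1/s)$. Let $\xi=(k-\lambda)/D$. Then $r=\beta\xi/s$, $1/\lambda=\beta^2/s^3$ and $1/D=\beta/s^2$. Stirling's formula gives $\PP(N=k)=(2\pi\lambda)^{-1/2}\exp(-\lambda r^2/2+\Psi)$, where
\[
\Psi=-\beta\xi^3\,\frac{h(r)-r^2/2}{r^3}-\frac12\log(1+r)-b(k).
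\]
The Stirling remainder $b(k)$ is a smooth function of $1/k\in[0,\infty)$, by Binet's formula. For $|\beta\xi|\le\frac18$ we have $|\Psi|\le\xi^2/8+C$, and each derivative of $\Psi$ in $(\beta,\xi)$ is bounded by a polynomial in $|\xi|$, uniformly in $s$. With $\varphi$ the standard normal density,
\[
f=\frac1D\sum_ka(\xi)e^{it\xi^2+iv\xi},\qquad a(\xi)=\varphi(\xi)\exp\Big(\Psi-\frac{z\beta\xi}s+\rho\xi\Big)\chi_0(\beta\xi).
\]
Since $|z|\beta/s\le C+|t|/D\le C$, every Schwartz seminorm of $a$ is bounded. Taylor's formula in $\beta$ gives $a=a_0+\beta^3a_1$. Here $a_0$ is the expansion of $a$ to second order with the factor $\chi_0$ omitted, and every Schwartz seminorm of $a_1$ is $O((1+|t|)^3)$.

Let $I(a;v)=\int a(\xi)e^{it\xi^2+iv\xi}d\xi$. The Fresnel integral and repeated integration by parts give, respectively,
\[
|I(a;v)|\le C(1+|t|)^{-1/2},\qquad|I(a;v)|\le C_k\Big(\frac{1+|t|}{1+|v|}\Big)^k\quad(k\ge1).
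\]
Taking the geometric mean, $|I(a;v)|\le C\cB_1$. In the same way $|I(a_1;v)|\le C(1+|t|)^3\cB_1$. By Poisson summation,
\[
|f-I(a;v)|\le\sum_{q\ne0}|I(a;v+2\pi qD)| .
\]
As $|v+2\pi qD|\ge2|q|D$ and $1+|t|\le C\sqrt D$, this is $O(D^{-k})$ for every $k$. It is therefore $O(\beta^3\cB_1)$.

To second order, Stirling's expansion of the Poisson probabilities is $\delta$ times
\[
\varphi(y)\Big\{1+\frac\delta6H_3(y)+\delta^2\Big(\frac{H_4(y)}{24}+\frac{H_6(y)}{72}\Big)\Big\},\qquad y=\delta(k-\lambda),
\]
where the $H_i$ are the Hermite polynomials. For $Z$ standard normal,
\[
\int\varphi(y)H_i(y)e^{zy^2+\zeta y}dy=\sigma^{1/2}e^{\sigma\zeta^2/2}\,\E(\mu+\sqrt w\,Z)^i .
\]
Replacing $\zeta$ by $\zeta-z\delta$ and collecting powers of $\delta$ shows that $I(a_0;v)=g(1+\delta\Pi_1+\delta^2\Pi_2)$. Thus
\begin{equation}\label{step1}
|f|\le C\cB_1,\qquad|f-g(1+\delta\Pi_1+\delta^2\Pi_2)|\le C\beta^3(1+|t|)^3\cB_1 .
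\end{equation}

\emph{Step 2: the wider weight.} Suppose that $|\theta|\le1$, $|\re\zeta|\le2$ and $\theta|r|\le\frac18\log(1+|r|)$. Then $\theta S^2\le\frac14\lambda h(r)$. The terms of $\re X$ that are linear in $S$ are at most $\frac14\lambda h(r)+C$, because $\lambda h(r)\ge c|S|\log(1+|S|)$. As $\PP(N=k)\le e^{-\lambda h(r)}$, summing over those $k$ which satisfy this condition and have $|r|>\frac1{32}$ gives
\begin{equation}\label{outer}
\sum\PP(N=k)\max(1,e^{\re X})(1+|S|)^8\le Ce^{-c\lambda}.
\end{equation}
If $u<u_0$ and $u_0$ is small, the condition holds for all $|r|\le\ell/(8u)$. Indeed, $|r|/\log(1+|r|)$ is increasing in $|r|$, and $\log(1+\ell/(8u))\ge\ell/2$. So changing the weight from $\chi_0(sr)$ to $\chi$ changes $f$ by $O(e^{-c\lambda})$. Since $|t|+|v|\le C\sqrt\lambda$, the bounds \eqref{step1} remain true.

Part (c) now follows. The lower bound comes from Stirling's formula, as $\chi=1$ on the interval concerned, and it shows that $f^0\asymp1$. The other two bounds come from the Schwartz bounds on $a$ and from \eqref{outer}.

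\emph{Step 3: the factor $\omega^4$.} If $\omega$ is bounded below, and in particular if $u\ge u_0$, then (a) follows from \eqref{step1}. Suppose that $u<u_0$ and that $\omega$ is small. Let $\chi^\circ=\one(|r|\le\frac1{32})$ and $Y=1+X+X^2/2+X^3/6$, and consider
\[
F(z,\zeta)=\E[e^X\chi^\circ]+\E[Y(1-\chi^\circ)]-\sigma^{1/2}e^{\sigma\zeta^2/2}(1+\delta\Pi_1+\delta^2\Pi_2).
\]
This function is analytic on a fixed small polydisc about the origin. It is $O(\delta^3)$ there, by Step 1 (applied with $s=1/(1-2\re z)$) and \eqref{outer}. The Taylor polynomial of degree three of its first two terms is $\E Y$. With $V=S^2-\delta S$, the Poisson moments give
\begin{gather*}
\E S=\E VS=0,\qquad\E V=\E S^2=1,\qquad\E V^2=\E VS^2=3,\\
\E S^3=\delta,\qquad\E V^2S=4\delta,\qquad\E V^3=15+4\delta^2 .
\end{gather*}
So the Taylor coefficients of $F$ of degree at most three are polynomials in $\delta$ of degree at most two. By Cauchy's estimates they are $O(\delta^3)$ as $\delta\to0$, and so they vanish. The Schwarz lemma gives $F=O(\delta^3\omega^4)$.

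It remains to bound
\[
\E[e^X\chi]-\E[e^X\chi^\circ]-\E[Y(1-\chi^\circ)]=\E[(e^X-Y)(\chi-\chi^\circ)]-\E[Y(1-\chi)] .
\]
Since $|X|\le C\omega(1+|S|)^2$, the first term on the right is $O(\omega^4e^{-c\lambda})$ by \eqref{outer}. By the Cauchy--Schwarz inequality and \eqref{bennett}, the second is $O(e^{-c\lambda/u})=O(\delta^3u^4)$. As $u\le C\theta\le C\omega$, part (a) follows.

\emph{Step 4: part (b).} We have $f/f^0=\sum_k\pi(k)e^{i\vartheta(k)}$, where $\vartheta(k)=t\xi^2+(v-t/D)\xi$. Let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$. By part (c),
\[
\Omega:=1-\frac{|f|}{f^0}\ge\frac cD\sum_{0\le k-\lambda\le10D}\|\vartheta(k)-\arg f\|^2 .
\]
For an integer $1\le i\le2D$, the second difference of $\vartheta$ with step $i$ is $2ti^2/D^2$. On the range of summation, its first difference is $vi/D+O(|t|)$. Hence
\[
\|2ti^2/D^2\|^2\le C\Omega,\qquad\|vi/D\|^2\le C(\Omega+t^2).
\]
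In the first inequality take the largest admissible $i$ with $2|t|i^2/D^2\le\pi$. In the second take the largest with $|v|i/D\le4$. Together they give $\Omega\ge c\min(1,t^2+v^2)$.

Now $\cB_1\to0$ as $|t|+|v|\to\infty$. So, outside a fixed ball, \eqref{step1} gives $|f|/f^0\le\cB_1^{1/2}\le\cB$. Inside that ball, the lower bound on $\Omega$ gives $|f|/f^0\le\cB$ once $c_1$ is small enough. The same argument, with integrals in place of sums, applies to $g$ for all $t$ and $v$. \hfill$\square$

\medskip
\noindent\emph{Proof of Lemma \ref{far}.} Group the cells $2\le j\le m/2$ into consecutive pairs $(j,j+1)$, of which there are at least $m/5$. Each of these cells has $\lambda_j\ge H/2$. For such a pair define
\[
\psi_j(t)=\sum_l\Big|\sum_k\pi_{j+1}(k)\pi_j(l-k)\exp\Big\{it\frac{(k-\lambda_{j+1})^2}{D_{j+1}^2}+it\frac{(l-k-\lambda_j)^2}{D_j^2}\Big\}\Big|\le1 .
\]
Under the product of the laws $\pi_j$, condition on the totals of the pairs and on the counts of the unpaired cells other than the first. The constraint that the counts sum to $n$ then fixes the first count. We have $\prod_jf_j^0\le C$, and $\max_k\pi_1(k)\le C/D_1\le C\sqrt{m/(sn)}$ by Lemma \ref{cell}(c). Therefore
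\begin{equation}\label{pairs}
|\phi(t)|\le C\sqrt{sn}\,\max_k\pi_1(k)\prod_{\text{pairs}}\psi_j(t)\le C\sqrt m\prod_{\text{pairs}}\psi_j(t).
\end{equation}

Fix a pair, and write $\psi=\psi_j$ and $D=D_{j+1}\le D_j$. The phase in the inner sum is quadratic in $k$, with leading coefficient $t/Z$, where $Z=(D_j^{-2}+D^{-2})^{-1}$. Thus $D^2/2\le Z\le D^2$ and $T_2\le Z$. By Lemma \ref{cell}(c), there are at least $cD_j$ values of $l$ for which the weights are at least $c/(DD_j)$ throughout $0\le k-\lambda_{j+1}\le10D$. Applying the second-difference argument of Step 4 above to each such $l$ gives
\begin{equation}\label{gap}
\psi(t)\le1-c,\qquad T_1\le|t|\le T_2 .
\end{equation}

We next use Weyl's inequality in the following form \cite[Lemma 4.4]{gt}. Let $I$ be an interval of integers and let $0<y<\frac12$. If $|\sum_{k\in I}e^{i(b_2k^2+b_1k)}|\ge y|I|$, then there is an integer $1\le q\le Cy^{-C}$ with $\|qb_2\|\le Cy^{-C}|I|^{-2}$.

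Suppose that $\psi(t)\ge y$ and $|t|\le T_2$. By Lemma \ref{cell}(c), the terms with $|k-\lambda_{j+1}|>CD/y$ contribute at most $y/2$. The total variation in $k$ of the remaining weights, summed over $l$, is at most $C/D$. Summation by parts thus produces an interval $I$ with $|I|\le CD/y$, and a real $b_1$, such that
\[
\Big|\sum_{k\in I}e^{i(tk^2/Z+b_1k)}\Big|\ge cyD .
\]
In particular $|I|\ge cyD$. By Weyl's inequality, there is $Y\le Cy^{-C}$, depending only on $y$, such that $|qt-2\pi aZ|\le Y$ for some integers $a$ and $1\le q\le Y$. If $a=0$ or $Y>Z$, then $|t|\le Y$. Otherwise $|t|\ge Z/Y$, and $t$ lies in a set of measure at most $CY^3$. Hence
\begin{gather*}
\int_{|t|\le T_2}\one(\psi\ge y)\,dt\le CY^3,\\
\int_{T_1\le|t|\le T_2}\one(\psi\ge y)\min\Big(1,\frac u{|t|}\Big)dt\le CY^5\Big(T_1^{-4}+\frac uZ\Big)\le\frac{CY^5}{\lambda_*}.
\end{gather*}
Summing over dyadic $y$ shows that, for a large absolute integer $k$, the corresponding integrals of $\psi^k$ are at most $C$ and $C/\lambda_*$. In \eqref{pairs}, apply H\"older's inequality to $k$ of the pairs, and \eqref{gap} to all the others. \hfill$\square$

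\medskip
\noindent\emph{Proof of Lemma \ref{jump}.} Write $\lambda=\lambda_*$ and $p=p_m\le1/m$. Since $\eta=\eta_0\ge1$, we have $u\ge m^{-1/3}$, $x=ds$ and $\kappa\to0$. Given $U_m=\lambda+k$,
\[
W=y+(1-b)W',\qquad y=\frac{k^2}{\lambda(1-p)},\qquad b=\frac k{n-\lambda},
\]
where $W'$ is Pearson's statistic for the remaining trials and cells. We consider the values $k>0$ with $du/4\le y\le du/2$. They satisfy $k\asymp\sqrt{mu\lambda}\to\infty$, and the number of them is of the same order. As $m\lambda\le n$ and $m^2u^3/n\le\eps$, we have $b\le C\sqrt{u/n}$, and so
\[
mub\to0,\qquad nb^3\to0 .
\]

Let $x'=(x-y)/(1-b)$. The parameter $u$ for $W'$ at the point $x'$ is comparable with the original one. By \eqref{ABL}, the parameters $A$ and $\Lambda$ at most double, and the new expected counts are at least $\frac12$. Thus the first part of Proposition \ref{large} applies to $W'$, and it needs no condition on $\eta$. It gives $\PP(W'>x')\ge\frac12Q_{d-1}(x')$. We now use the bounds on $q_d/Q_d$ in Lemma \ref{tail}, together with $q_{d-1}(x')/q_d(x')\asymp s^{-1/2}$ and $\theta xb\to0$. They yield
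\[
\PP(W>x\mid U_m=\lambda+k)\ge\frac c{\sqrt s}\,Q_d(x-y)\ge\frac c{\sqrt s}\,Q_d(x)\exp\Big(\frac y2\cdot\frac u{2+u}\Big).
\]
Put $r=k/\lambda$ and $G(r)=2h(r)/r^2$. By Stirling's formula and $nb^3\to0$,
\begin{align*}
\PP(U_m=\lambda+k)&\ge\frac c{\sqrt{\lambda+k}}\exp\{-\lambda h(r)-(n-\lambda)h(-b)\}\\
&\ge\frac c{\sqrt{\lambda+k}}\exp\Big\{-\frac y2+\frac{k^2}{2\lambda}(1-G(r))\Big\}.
\end{align*}
The two exponents add up to
\begin{equation}\label{gain}
\frac{k^2}{2\lambda}\Big\{1-G(r)-\frac2{(2+u)(1-p)}\Big\}.
\end{equation}

Here $r\asymp\sqrt{\eta_0}\,\ell/u$, with constants that do not depend on $\eta_0$. We also have
\[
G(r)\le1-c\min(r,1),\qquad G(r)\le\frac{2\log(1+r)}r .
\]
Choose a large absolute constant $u_1$, and then a large $\eta_0$. If $u\ge u_1$, the first bound gives $1-G(r)\ge6/u$, so the expression in braces in \eqref{gain} is at least $3/u$. If $u<u_1$, the second bound gives $G(r)\le Cu\,\eta_0^{-1/2}\log\eta_0$. In this case
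\[
1-\frac2{(2+u)(1-p)}=\frac u{2+u}-O\Big(\frac1m\Big),
\]
and $1/m=o(u)$, so the expression in braces is at least $cu$. In both cases \eqref{gain} is at least $cmu^2/s^2=c/\kappa^2$.

Finally, $k/\sqrt{\lambda+k}\ge c\sqrt s$. Indeed, $k/\sqrt\lambda\asymp\sqrt{mu}$, while $k\ge1$ always and $k\ge cmu^2$ when $u\ge1$. Summing over the admissible $k$ gives $R(x)\ge c\exp(c/\kappa^2)\to\infty$. \hfill$\square$

\end{document}
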